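\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\A{\mathscr A}
\def\HH{\mathscr H}
\def\LC{\mathrm{LC}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\m{\mathfrak m}
\def\sphere{S^{n-1}}

\begin{document}
\title{Geometry of log-concave functions: the $L_p$ Brunn-Minkowski inequality and the full $L_p$ Minkowski problem\footnote{Keywords: Airy function, $L_p$ Asplund sum, $L_p$ Brunn-Minkowski inequality, $L_p$ Minkowski problem, log-concave functions, surface area measures.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Firey's inequality says that the power $p/n$ of the volume is concave under $L_p$ addition of convex bodies. We determine when the same holds for the total mass of log-concave functions under the $L_p$ Asplund sum. It holds exactly for $p\ge p_n$, where $p_n\sim \frac{3}{4\vartheta}n^{2/3}$ and $-\vartheta$ is the first zero of the Airy function. The power $(p-1)/n$ is concave for every $p>1$, and for $p<1$ even quasi-concavity fails. We also compute the first variation of the total mass with no regularity assumption. With these tools we solve, for $p>1$ and without symmetry, the $L_p$ Minkowski problem in which the Euclidean and the spherical surface area measures are both prescribed. Solutions are determined by their total mass. The problem without a normalizing constant is uniquely solvable for all admissible data if and only if $p>n$.

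\vskip 0.3cm
2020 Mathematics Subject Classification: 26B25 (primary), 26D10, 52A40.
\end{abstract}

\section{Introduction and overview of the main results}

Much of the Brunn-Minkowski theory survives when convex bodies are replaced by log-concave functions $f=e^{-\varphi}$ on $\R^n$. The volume becomes the total mass $J(f)=\int f\,dx$, and the support function becomes the Fenchel conjugate $h_f=\varphi^*$. Adding support functions gives the Asplund sum, and the Brunn-Minkowski inequality turns into the Pr\'ekopa-Leindler inequality, in which the dimension no longer appears.

The surface area measure splits into two parts: a measure $\mu_f$ on $\R^n$, and a measure $\nu_f$ on $\sphere$ which records the jump of $f$ at the boundary of its support. Colesanti and Fragal\`a \cite{CF13} found both parts and posed the corresponding Minkowski problem. Cordero-Erausquin and Klartag \cite{CK15} solved it when $\nu_f=0$. Rotem \cite{Rot23} established the general variational formula, and Falah and Rotem \cite{FR} then solved the problem for the pair $(\mu_f,\nu_f)$.

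For convex bodies containing the origin and $p>1$, the $L_p$ theory rests on Firey's inequality \cite{Fir62},
\begin{equation}\label{firey}
V\big((1-\lambda)\cdot_pK+_p\lambda\cdot_pL\big)^{p/n}\ge(1-\lambda)V(K)^{p/n}+\lambda V(L)^{p/n},
\end{equation}
on Lutwak's variational formula \cite{Lut93}, and on the solution of the $L_p$ Minkowski problem \cite{CW06,HLYZ05}. Fang, Xing and Ye \cite{FXY} began the functional version of this theory. They work in the class $\A_0$ of log-concave functions with $\max f=f(o)=1$, where the $L_p$ Asplund sum is defined by
$$h_{\alpha\cdot_pf\oplus_p\beta\cdot_pg}=\big(\alpha h_f^p+\beta h_g^p\big)^{1/p}.$$
They proved that $\log J$ is concave under this operation, computed the first variation under smoothness and comparison hypotheses, and realized certain even measures, up to a constant, as the Euclidean part of an $L_p$ surface area measure. Rotem \cite{Rot22} treated even measures for $0<p<1$. These works do not give an analogue of \eqref{firey}, do not prescribe the spherical part, and do not give uniqueness. The present paper supplies all three for $p>1$.

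Section \ref{sec-BM} is devoted to the inequality
\begin{equation}\label{BM}
J\big((1-\lambda)\cdot_pf\oplus_p\lambda\cdot_pg\big)^{a}\ge(1-\lambda)J(f)^{a}+\lambda J(g)^{a},\qquad f,g\in\A_0,\ \ 0<\lambda<1.
\end{equation}
For $a=p/n$ and characteristic functions it is \eqref{firey}. In Theorem \ref{thm-BM} we prove that {\em \eqref{BM} holds with $a=(p-1)/n$ for every $p>1$, and that it holds with Firey's exponent $a=p/n$ if and only if $p\ge p_n$, where}
$$\lim_{n\to\infty}\frac{p_n}{n^{2/3}}=\frac{3}{4\vartheta}=0.3207\ldots$$
{\em and $-\vartheta=-2.338\ldots$ is the first zero of the Airy function.} Applying \eqref{firey} to each level set only reaches $p\ge n$. For smaller $p$ different levels interact, and the threshold comes from minimizing the Fisher information on a half-line at a given mean. Proposition \ref{prop-p<1} shows that {\em for every $p<1$ and every $n$, the total mass is not even quasi-concave under $L_p$ Asplund sums of radial functions.} Hence the logarithmic Brunn-Minkowski inequality, conjectured in \cite{BLYZ12} and proved for symmetric bodies in the recent preprint \cite{OAI}, does not lift to the Asplund setting.

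In Section \ref{sec-var} we show that {\em for $p>1$ and all $f,g\in\A_0$,}
$$\frac{d}{dt}J(f\oplus_pt\cdot_pg)\Big|_{t=0^+}=\frac1p\int_{\R^n}h_g^p\,h_f^{1-p}\,d\mu_f+\frac1p\int_{\sphere}\bar h_g^p\,\bar h_f^{1-p}\,d\nu_f,$$
where $\bar h_f$ is the support function of the support of $f$ (Theorem \ref{thm-var}). Together with \eqref{BM}, this gives a Minkowski type inequality, which for $p\ge p_n$ contains Lutwak's $L_p$ Minkowski inequality.

Section \ref{sec-Mink} treats the full $L_p$ Minkowski problem, in which the two measures in this formula are prescribed to be $\tau\mu$ and $\tau\nu$. Theorem \ref{thm-Mink} states that {\em for $p>1$, a pair $(\mu,\nu)$ with finite $p$-th moment admits a solution if and only if it is not concentrated on a closed half-space. The solutions then form a one-parameter family and are determined by their total mass. If $p>n$, there is exactly one solution for each $\tau>0$.} The last statement fails for every $1<p\le n$. The case $\mu=0$ is the $L_p$ Minkowski problem for convex bodies as solved in \cite{HLYZ05}, and the case $\nu=0$ with $\mu$ even contains the existence theorem of \cite{FXY}.

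Sections \ref{sec-var} and \ref{sec-Mink} use the theorems of Rotem and of Falah and Rotem for $p=1$ in an essential way. In Section \ref{sec-BM}, writing an $L_p$ mean as a supremum of linear combinations follows Lutwak, Yang and Zhang \cite{LYZ12}. Lemma \ref{lem-bochner} is a radial form of the $L^2$ proof of the Brascamp-Lieb inequality; compare the dimensional refinements in \cite{BGG18}. Related $L_p$ inequalities for $s$-concave functions were studied by Roysdon and Xing \cite{RX21}. We do not determine $p_n$ for individual $n$, and we do not treat the full Minkowski problem for $p<1$.

\section{Preliminaries and Notations}

We write $o$ for the origin, $B_r$ for the centered ball of radius $r$, $V$ for the volume, $\omega_n=V(B_1)$, and $\chi_K$ for the characteristic function of $K$. Let $\LC$ be the class of upper semi-continuous log-concave functions $f=e^{-\varphi}$ with $0<J(f)<\infty$. Put $h_f=\varphi^*$ and $K_f=\overline{\{f>0\}}$. For a convex function $h$ that is finite at $o$, let
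$$J(h)=\int_{\R^n}e^{-h^*}dx,\qquad \bar h(u)=\lim_{R\to\infty}\frac{h(Ru)}{R}\quad(u\in\sphere).$$
Thus $J(h_f)=J(f)$, and $\bar h_f$ is the support function of $K_f$. The functional $J(h)$ is increasing in $h$, and $J(h+c)=e^cJ(h)$. For $f,g\in\LC$ and $0<\lambda<1$, the Pr\'ekopa-Leindler inequality reads
\begin{equation}\label{PL}
J\big((1-\lambda)h_f+\lambda h_g\big)\ge J(f)^{1-\lambda}J(g)^\lambda .
\end{equation}
Equality forces $g=cf(\cdot-x)$ for some $c>0$ and $x\in\R^n$ \cite{Dub77}.

Let $\HH$ be the class of lower semi-continuous convex functions $h:\R^n\to[0,\infty]$ with $h(o)=0$, and let $\A_0=\{f\in\LC:h_f\in\HH\}$. Equivalently, $f\le1=f(o)$. For $f\in\A_0$ the function $h_f$ is finite near $o$, and $\A_0$ is closed under $L_p$ Asplund sums for $p>1$ \cite{FXY}.

For $f\in\LC$, the measure $\mu_f$ is the push-forward of $f\,dx$ under $\nabla\varphi$. The measure $\nu_f$ is the push-forward of $f\,d\mathcal H^{n-1}|_{\partial K_f}$ under the Gauss map of $K_f$. Both are unchanged by translations of $f$. We write $\m_f=(\mu_f,\nu_f)$, and for any pair $\m=(\mu,\nu)$ we set
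$$\langle\m,h\rangle=\int_{\R^n}h\,d\mu+\int_{\sphere}\bar h\,d\nu .$$

\begin{theorem}[Rotem \cite{Rot23}]\label{rotem}
For $f,g\in\LC$, one has $\frac{d}{dt}J(h_f+th_g)\big|_{t=0^+}=\langle\m_f,h_g\rangle\in(-\infty,\infty]$.
\end{theorem}

\begin{theorem}[Falah and Rotem \cite{FR}]\label{FR}
A pair $(\mu,\nu)$ of finite Borel measures on $\R^n$ and $\sphere$ equals $\m_f$ for some $f\in\LC$ if and only if the following hold: $\mu\ne0$; $\mu$ has a finite first moment and $\int y\,d\mu+\int u\,d\nu=o$; and $\mu$ and $\nu$ are not supported on a common hyperplane.
\end{theorem}

The next lemma is the Minkowski inequality of \cite{CF13}, combined with Theorem \ref{rotem}.

\begin{lemma}\label{mink1}
For $f,g\in\LC$, the number $\langle\m_f,h_f\rangle$ is finite and
$$\frac{d}{d\lambda}J\big((1-\lambda)h_f+\lambda h_g\big)\Big|_{\lambda=0^+}=\langle\m_f,h_g-h_f\rangle\ge J(f)\log\frac{J(g)}{J(f)}.$$
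Equality forces $g=cf(\cdot-x)$.
\end{lemma}

\begin{proof}
The function $\log J(ah_f+bh_g)$ is concave for $a>0$, $b\ge0$. On $b=0$ it is smooth, since $J(ah_f)=a^n\int f^a$. Its directional derivative $\partial$ at $(1,0)$ is therefore superadditive, with $\partial(-1,0)=-\partial(1,0)$ finite. Hence $\partial(-1,1)=\partial(0,1)-\partial(1,0)$, and Theorem \ref{rotem} gives the identity. The inequality and its equality case follow from concavity and \eqref{PL}.
\end{proof}

Finally, if a random variable $s$ has a log-concave density $\pi$ on $(0,\infty)$, then
\begin{equation}\label{1D}
\E s^2\le2(\E s)^2,\qquad\Var(\log\pi(s))\le1,\qquad\Var\,\xi(s)\le12\,\Var(s)\,\E\xi'(s)^2
\end{equation}
for every locally Lipschitz $\xi$; see \cite{KPB61}, \cite{FMW16} and \cite{Bob99}, respectively.

\section{The $L_p$ Brunn-Minkowski inequality for log-concave functions}\label{sec-BM}

Let $a(n,p)$ be the supremum of the exponents $a$ for which \eqref{BM} holds. By continuity, \eqref{BM} holds for $a=a(n,p)$.

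\begin{theorem}\label{thm-BM}
Let $p>1$.

\noindent i) One has $p-1\le n\,a(n,p)\le p$. For fixed $p$, $n\,a(n,p)\to p-1$ as $n\to\infty$.

\noindent ii) There is $p_n\in[1,n]$ such that $a(n,p)=p/n$ if and only if $p\ge p_n$. Moreover, $p_n/n^{2/3}\to3/(4\vartheta)$ as $n\to\infty$.
\end{theorem}

The proof begins with a reduction to one variable. A {\em profile} is a positive, concave, non-decreasing function $r$ on $(0,\infty)$. It corresponds to a convex non-increasing function $G\ge0$ through
$$G(t)=\sup_{s>0}\big(r(s)-st\big),\qquad r(s)=\inf_{t>0}\big(G(t)+st\big).$$
Put $I(G)=\int_0^\infty r^ne^{-s}ds$. By the Brunn-Minkowski inequality, each $f=e^{-\varphi}\in\A_0$ has the profile $r(s)=(V(\{\varphi\le s\})/\omega_n)^{1/n}$, and $J(f)=\omega_nI(G)$. Every profile comes from a radial $f$, for which $h_f(y)=|y|G(1/|y|)$.

Let $\E$ denote integration against the probability density $\pi\propto r^ne^{-s}$ on $(0,\infty)$. Where $r$ is smooth with $r'>0>r''$, put
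$$\kappa=r'/r,\qquad H=-\kappa',\qquad\beta=s\kappa .$$
Then $H-\kappa^2=-r''/r>0$ and $0<\beta<1$. For a function $z(s)$, define
$$D=\E\frac{(z'+\kappa z)^2}{H-\kappa^2}+\E z^2-n\Var z,\qquad Q_p=D+(p-1)\,\E\frac{z^2}{1-\beta}.$$

Call $G$ {\em regular} if it is smooth, $G''>0$, and $tG(t)$ is constant near $0$ and near $\infty$. Then $r(s)/\sqrt s$ is constant near $0$ and near $\infty$. A pair $(r,z)$ is {\em regular} if $G$ is regular and $z$ is smooth and constant near $0$ and near $\infty$. It is {\em compact} if $z$ is smooth and compactly supported in an open interval where $r$ is smooth with $r'>0>r''$.

\begin{lemma}\label{lem-red}
Let $p>1$ and $a>0$. Inequality \eqref{BM} holds if and only if
\begin{equation}\label{local}
Q_p\ge an(\E z)^2
\end{equation}
for all regular pairs. In that case \eqref{local} also holds for all compact pairs.
\end{lemma}

\begin{proof}
{\em Rearrangement.} Let $f_0,f_1\in\A_0$, and let $f_\lambda$ be their $L_p$ combination. Give the associated $\varphi,h,r$ the same subscripts, and let $G_0,G_1,\widetilde G$ correspond to $r_0,r_1,r_\lambda$. Let $1/p+1/p'=1$. By H\"older duality,
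$$\big((1-\lambda)A_0^p+\lambda A_1^p\big)^{1/p}=\sup\,(b_0A_0+b_1A_1)\qquad(A_0,A_1\ge0),$$
where the supremum is over $b_0,b_1>0$ with $(1-\lambda)^{1-p'}b_0^{p'}+\lambda^{1-p'}b_1^{p'}=1$. For such weights $h_\lambda\ge b_0h_0+b_1h_1$, so
$$\varphi_\lambda(b_0x_0+b_1x_1)\le b_0\varphi_0(x_0)+b_1\varphi_1(x_1).$$
The Brunn-Minkowski inequality gives $r_\lambda(b_0s_0+b_1s_1)\ge b_0r_0(s_0)+b_1r_1(s_1)$. Hence $\widetilde G\ge b_0G_0+b_1G_1$, and so
$$\widetilde G\ge G_\lambda:=\big((1-\lambda)G_0^p+\lambda G_1^p\big)^{1/p}.$$
Equality holds for radial functions. Thus \eqref{BM} is equivalent to the concavity of $\lambda\mapsto I(G_\lambda)^a$ for all $G_0,G_1$.

{\em Approximation.} Let $(s_j)$ be dense in $(0,\infty)$, and replace each $G_i$ by $\max\{0,\,r_i(s_j)-s_jt:j\le N\}$. This lowers $G_\lambda$, and it recovers $I(G_i)$ as $N\to\infty$. So we may assume that each $G=G_i$ is bounded and vanishes for large $t$. For a smooth probability density $\zeta_\varepsilon$ supported in $[0,\varepsilon]$, the function
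$$G^\varepsilon(t)=\frac\varepsilon t+\int\max\Big\{G(te^{-u}),\frac{\varepsilon e^u}{t}\Big\}\zeta_\varepsilon(u)\,du$$
is regular. It satisfies $G\le G^\varepsilon\le C+C/t$ and tends to $G$ pointwise. The profiles of the $G_i^\varepsilon$ and of their $L_p$ means therefore converge pointwise, and they are bounded by $2C+s$. So it suffices to treat regular $G_0,G_1$, and then $G_\lambda$ is regular too.

{\em Second variation.} Let dots denote derivatives in $\lambda$, and let $r$ now be the profile of $G=G_\lambda$. We have $r(s)=G(t)+st$ at $t=r'(s)$, where $G'(t)=-s$. Differentiation gives
$$\dot r=\dot G,\qquad\ddot r=\ddot G+(\dot r')^2/r''.$$
Since $G^p$ is affine in $\lambda$, we have $\ddot G=-(p-1)\dot G^2/G$, and $G=r(1-\beta)$. With $z=\dot r/r$ this becomes
$$\frac{\ddot r}{r}=-\frac{(z'+\kappa z)^2}{H-\kappa^2}-\frac{(p-1)z^2}{1-\beta}.$$
Consequently,
\begin{equation}\label{second}
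\dot I/I=n\E z,\qquad\ddot I/I=n^2(\E z)^2-nQ_p .
\end{equation}
So $(I^a)\ddot{\ }\le0$ is exactly \eqref{local}, and the pair $(r,z)$ is regular.

Conversely, given a regular or compact pair, define $\dot G(r'(s))=r(s)z(s)$. In the compact case extend $\dot G$ by zero. For small $|\lambda|$, the function $(G^p+\lambda pG^{p-1}\dot G)^{1/p}$ is convex and non-increasing, and it is regular in the regular case. Formula \eqref{second} applies to this family, so \eqref{BM} implies \eqref{local}.
\end{proof}

For a regular pair we use the notation
$$\bar z=\E z,\qquad\sigma^2=\Var z,\qquad\gamma=n\log r,\qquad k=n\E\beta=\E s-1.$$
The last equality is an integration by parts. Since $1/(1-\beta)\ge1$, and by the Cauchy-Schwarz inequality,
\begin{equation}\label{beta}
\E\frac{z^2}{1-\beta}\ge\bar z^2+\max\Big\{\sigma^2,\ \frac kn\bar z^2\Big\}.
\end{equation}

\begin{lemma}\label{lem-bochner}
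Let $(r,z)$ be regular, and let $\xi(s)=-\pi(s)^{-1}\int_0^s(z-\bar z)\pi$. Then $\Cov(z,F)=\E[\xi F']$ for $F=\gamma$ and for Lipschitz $F$, and
$$D\ge n\E\xi'^2+\big(\bar z+\Cov(z,\gamma)\big)^2 .$$
\end{lemma}

\begin{proof}
The function $\xi$ is bounded, and it is $O(s)$ near $0$, so no boundary terms occur below. The covariance formula follows from $(\xi\pi)'=-(z-\bar z)\pi$. Let $W=-\log\pi$, so that $W'=1-n\kappa$ and $W''=nH$. Then $z-\bar z=\xi W'-\xi'$, and integration by parts gives
$$\sigma^2=\E[\xi z']=\E\xi'^2+n\E[H\xi^2].$$
Therefore
\begin{align*}
\E\frac{(z'+\kappa z)^2}{H-\kappa^2}&\ge2n\E[\xi(z'+\kappa z)]-n^2\E[\xi^2(H-\kappa^2)]\\
&=n\sigma^2+n\E\xi'^2+2n\E[\kappa\xi z]+n^2\E[\kappa^2\xi^2].
\end{align*}
Thus $D\ge n\E\xi'^2+\E(z+n\kappa\xi)^2$. The mean of $z+n\kappa\xi$ is $\bar z+\Cov(z,\gamma)$.
\end{proof}

\begin{lemma}\label{lem-gamma}
There is a universal constant $C_0$ such that $\Var\,\gamma\le C_0k(1+k)$ for every regular profile.
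\end{lemma}

\begin{proof}
Up to a constant, $\gamma=s+\log\pi$. So \eqref{1D} gives $\Var\,\gamma\le2(k+1)^2+2$, which suffices when $k\ge\frac12$.

Let $k\le\frac12$, and write $\pi=Re^{-s}$. Then $R(0^+)=0$, $\int R'e^{-s}=1$ and $\int sR'e^{-s}=k$. On $(0,1)$ let $v=\gamma(1)-\gamma\ge0$, so that $R=R(1)e^{-v}$. Since $v^2e^{-v}\le1-e^{-v}$,
$$\int_0^1v^2\pi\le\int_0^1\big(R(1)-R\big)=\int_0^1sR'\le ek .$$
Next, $\int_0^1R=\int_0^1(1-s)R'\ge\int_0^\infty(1-s)R'e^{-s}=1-k\ge\frac12$. As $\gamma'$ decreases and $R$ increases,
$$ek\ge\int_0^1s\gamma'R\ge\frac{\gamma'(1)}2\int_0^1R\ge\frac{\gamma'(1)}4 .$$
For $s>1$, concavity gives $0\le\gamma(s)-\gamma(1)\le4ek\,s$. Since $\E s^2\le9/2$, we obtain $\E(\gamma-\gamma(1))^2\le ek+72e^2k^2$.
\end{proof}

Let $\psi(x)=\mathrm{Ai}(x-\vartheta)$ and $u=-\psi'/\psi$ on $(0,\infty)$. The Airy equation becomes
\begin{equation}\label{riccati}
u'-u^2+x=\vartheta .
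\end{equation}
We use the following standard facts. One has $u'>0$, and $u=-1/x+O(x)$ at $0$. At infinity $u\sim\sqrt x$ and $u'\sim1/(2\sqrt x)$. With respect to the probability density proportional to $\psi^2$, the means of $u$, $u^2$, $u'$ and $x$ are $0$, $\vartheta/3$, $2\vartheta/3$ and $2\vartheta/3$. These values follow from \eqref{riccati} and the virial identity $2\int\psi'^2=\int x\psi^2$.

\begin{lemma}\label{lem-lower}
Let $\alpha>3/(4\vartheta)$ and $p=1+\alpha n^{2/3}$. For all large $n$, every regular pair satisfies $Q_p\ge p\bar z^2$.
\end{lemma}

\begin{proof}
Write $q=p-1$. Since $Q_p\ge0$, we may assume that $\bar z=1$. There are three ranges of $k$.

{\em Large $k$.} If $k\ge n/q$, then $D\ge0$ and \eqref{beta} give $Q_p\ge q+1$.

{\em Small $k$.} Let $\delta=\alpha^2/(8C_0)$ and $k\le\delta n^{1/3}$. Lemma \ref{lem-bochner} and \eqref{beta} give
$$Q_p-p\ge-2\sigma\sqrt{\Var\,\gamma}+\frac q2\Big(\sigma^2+\frac kn\Big)\ge\sigma\Big(q\sqrt{k/n}-2\sqrt{\Var\,\gamma}\Big).$$
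For large $n$ we have $q^2/n=\alpha^2n^{1/3}\ge4C_0(1+k)$. So the right side is non-negative by Lemma \ref{lem-gamma}.

{\em Intermediate $k$.} Let $\delta n^{1/3}\le k\le n^{1/3}/\alpha$, and suppose that $Q_p<p$. All error terms below are uniform in $(r,z)$. By \eqref{beta} we have $D\le1$. Put $c=-\Cov(z,\gamma)$. Lemma \ref{lem-bochner} gives
$$D\ge(1-c)^2,\qquad0\le c\le2,\qquad\E\xi'^2\le1/n .$$
Now $-c=\E[n\kappa\xi]=\E\xi-\E\xi'$. Also $\Var\,\xi\le12(k+1)^2/n$ by \eqref{1D}. Hence $\E(\xi+c)^2=o(1)$.

Choose $\eta>0$ so small that $A=\frac{16}{27}\vartheta^3(1-6\eta/\vartheta)$ satisfies $4A\alpha^3>1$. This is possible by the assumption on $\alpha$. Fix $X$ with $u'(\eta+X)\le\eta$, and let $U(x)=u(\eta+\min\{x,X\})$. This function is bounded and Lipschitz on $[0,\infty)$. By \eqref{riccati},
\begin{equation}\label{riccati2}
U'-U^2+x\ge\vartheta-2\eta\qquad\text{almost everywhere.}
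\end{equation}
Let $\ell=3k/(2\vartheta)$ and $F(s)=-(2c/\ell)\,U(s/\ell)$. Then $F=O(n^{-1/3})$, and
$$\Cov(z,F)=\E[\xi F']=\frac{2c^2}{\ell^2}\E\,U'(s/\ell)+o(n^{-2/3}).$$
Integrate the inequality $z^2/(1-\beta)\ge2z(1+F)-(1+F)^2(1-\beta)$ and use \eqref{riccati2}:
\begin{align*}
\E\frac{z^2}{1-\beta}&\ge1+2\Cov(z,F)-\E F^2+\E[(1+F)^2\beta]\\
&\ge1+\frac{4c^2}{\ell^2}\Big(\vartheta-2\eta-\frac{k+1}{\ell}\Big)+\frac kn-o(n^{-2/3})\\
&=1+\frac{Ac^2}{k^2}+\frac kn-o(n^{-2/3}).
\end{align*}
Let $\rho=qA/k^2$, which is bounded. Then
$$Q_p-p\ge(1+\rho)c^2-2c+\frac{qk}{n}-o(1)\ge\frac{qk}n-\frac1{1+\rho}-o(1).$$
By the arithmetic-geometric mean inequality, $(1+\rho)qk/n\ge2\sqrt{A\alpha^3}>1$. Hence $Q_p>p$ for large $n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-upper}
Fix $c\in(0,1]$. As $n\to\infty$, there are compact pairs with $\E z=1+O(n^{-1})$ and
$$D=(1-c)^2+o(1),\qquad\E\frac{z^2}{1-\beta}=1+\Big(\frac{4c^2+2}{3}\,\vartheta+o(1)\Big)n^{-2/3}.$$
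\end{lemma}

\begin{proof}
Let $\ell=n^{1/3}$, $X=\log n$ and $x=s/\ell$. Define $r(s)^n=e^s\psi(x)^2$ for $x\le X$, and continue $r$ affinely with the same slope. For $x\le X$,
$$n\kappa=1-\frac{2u}\ell>0,\qquad nH=\frac{2u'}{\ell^2},\qquad\beta=\frac{\ell x-2xu}{n}.$$
The asymptotics of $u$ show that $\kappa^2/H\to0$ and $\beta\to0$ uniformly on this range. In particular, $r$ is a profile for large $n$. On $(0,X]$ the density of $x$ is proportional to $\psi^2$. The density $\pi$ is log-concave, so the mass of $\{x\ge X-1\}$ is smaller than every power of $1/n$.

Let $z$ be $z_0=1-c+cn\kappa=1-2cu/\ell$, multiplied by smooth cut-offs on $X-1\le x\le X-\frac12$ and on $\varepsilon\le s\le2\varepsilon$. The first cut-off changes every integral by less than any power of $1/n$, because the coefficients there are polynomially bounded. The second changes them by $O_n(\varepsilon)$. Indeed, near $s=0$ the quantities $\pi$, $z_0$ and $H-\kappa^2$ have orders $s^2$, $s^{-1}$ and $s^{-2}$. Taking $\varepsilon$ small, we may compute with $z_0$ and the density $\psi^2$, up to errors $O(n^{-3})$.

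Up to such errors, $\E[n\kappa]=1$ and $\Var(n\kappa)=n\E H=4\vartheta/(3\ell^2)$. Since
$$z_0'+\kappa z_0=(1-c)\kappa-cn(H-\kappa^2),$$
expanding the squares in $D$ gives
$$D=(1-c)^2\Big(1+\E\frac{\kappa^2}{H-\kappa^2}\Big)+o(1)=(1-c)^2+o(1).$$
Finally, $\E z^2=1+\frac43\vartheta c^2\ell^{-2}+O(n^{-3})$ and $\E[z^2\beta]=(\frac23\vartheta+o(1))\ell/n$. As $\ell^{-2}=\ell/n=n^{-2/3}$, the last formula of the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-BM}]
i) Characteristic functions of concentric balls show that $na(n,p)\le p$. For regular pairs, Lemma \ref{lem-bochner} and \eqref{beta} give $Q_p\ge(p-1)\bar z^2$. So $na(n,p)\ge p-1$ by Lemma \ref{lem-red}. For fixed $p$, Lemma \ref{lem-upper} with $c=1$ gives $na(n,p)\le p-1+o(1)$.

ii) By \eqref{beta}, $Q_p-p\bar z^2$ is an affine non-decreasing function of $p$ for each regular pair. It is non-negative for $p\ge n$, because $Q_p\ge p\,\E z^2-n\sigma^2$. Lemma \ref{lem-red} now gives the threshold $p_n\le n$, and Lemma \ref{lem-lower} gives $\limsup p_n/n^{2/3}\le3/(4\vartheta)$.

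Let $p=1+\alpha n^{2/3}$ with $0<\alpha<3/(4\vartheta)$. The pairs of Lemma \ref{lem-upper} with $c=\frac12$ satisfy
$$Q_p-p(\E z)^2=-\tfrac34+\alpha\vartheta+o(1).$$
This is negative for large $n$, so $p<p_n$.
\end{proof}

Below $p=1$ nothing of \eqref{BM} remains. For $p=0$, the $L_p$ mean is understood as the geometric mean.

\begin{proposition}\label{prop-p<1}
For every $n\ge1$ and $p<1$, there are radial $f,g\in\A_0$ such that $h=\big(\frac12h_f^p+\frac12h_g^p\big)^{1/p}$ is convex and $J(h)<\min\{J(f),J(g)\}$.
\end{proposition}

\begin{proof}
Formula \eqref{second} holds for compact pairs and all real $p$; for $p=0$ use the family $Ge^{\lambda\dot G/G}$. It suffices to find a compact pair with $\E z=0$ and $Q_p<0$, for then $I$ has a strict local minimum at $\lambda=0$.

Choose $\theta\in(0,1)$ with $(n\theta-1)^2<4\theta(1-p)$. One may take $\theta=1/n$ if $n\ge2$, and $\theta$ close to $1$ if $n=1$. Let $r=s^\theta$, $z=s^{-\theta}w$ and $b=(n-2)\theta$. When $\E z=0$, the quantity $Q_p$ is a positive multiple of
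\begin{equation}\label{hardy}
\int_0^\infty\Big[s^{b+2}w'^2-\theta\big((n-1)(1-\theta)+1-p\big)s^bw^2\Big]e^{-s}ds .
\end{equation}
The condition on $\theta$ says exactly that the coefficient of $s^bw^2$ exceeds $(b+1)^2/4$, the sharp constant in Hardy's inequality. So some smooth compactly supported $w$ makes \eqref{hardy} negative when the factor $e^{-s}$ is omitted. Its dilates concentrated near $0$ make \eqref{hardy} itself negative. Take two such dilates with disjoint supports, and a non-trivial linear combination of them with $\E z=0$.
\end{proof}

\section{An explicit formula for $\delta J_p(f,g)$ and an $L_p$ Minkowski type inequality}\label{sec-var}

Following \cite{FXY}, let $\delta J_p(f,g)$ be the right derivative of $J(f\oplus_pt\cdot_pg)$ at $t=0$. Where $h_f=0$, we interpret $h_g^ph_f^{1-p}$ as $0$ if $h_g=0$, and as $\infty$ otherwise. The same convention applies to $\bar h_g^p\bar h_f^{1-p}$.

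\begin{theorem}\label{thm-var}
For $p>1$ and all $f,g\in\A_0$,
$$\delta J_p(f,g)=\frac1p\int_{\R^n}h_g^p\,h_f^{1-p}\,d\mu_f+\frac1p\int_{\sphere}\bar h_g^p\,\bar h_f^{1-p}\,d\nu_f\in[0,\infty].$$
\end{theorem}

\begin{proof}
Call the right side $L$, and let $h_t=(h_f^p+th_g^p)^{1/p}$. Then $\bar h_t=(\bar h_f^p+t\bar h_g^p)^{1/p}$, and both functions are concave in $t$. By monotone convergence,
$$L_t=t^{-1}\langle\m_f,h_t-h_f\rangle$$
increases to $L$ as $t\downarrow0$. Lemma \ref{mink1} gives $J(f)\log(J(h_t)/J(f))\le tL$, so the upper derivative is at most $L$.

For $0<s<t$, concavity gives $h_s\ge(1-\frac st)h_f+\frac sth_t$. By the identity in Lemma \ref{mink1}, the lower derivative is at least $L_t$. Now let $t\downarrow0$.
\end{proof}

\begin{corollary}\label{cor-mink}
Let $p>1$, $f,g\in\A_0$ and $0<a\le a(n,p)$. Then
\begin{equation}\label{minkp}
\delta J_p(f,g)-\delta J_p(f,f)\ge\frac{J(f)}a\bigg(\Big(\frac{J(g)}{J(f)}\Big)^a-1\bigg).
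\end{equation}
If $J(f)=J(g)$, then equality holds only for $f=g$.
\end{corollary}

\begin{proof}
Let $h_\lambda=((1-\lambda)h_f^p+\lambda h_g^p)^{1/p}$. Concavity gives $h_\lambda-h_f\le\frac\lambda p(h_g^ph_f^{1-p}-h_f)$, and likewise for $\bar h_\lambda$. By Lemma \ref{mink1} and Theorem \ref{thm-var},
$$J(f)\log\frac{J(h_\lambda)}{J(f)}\le\lambda\big(\delta J_p(f,g)-\delta J_p(f,f)\big).$$
Insert \eqref{BM}, divide by $\lambda$, and let $\lambda\downarrow0$. This gives \eqref{minkp}.

Suppose that $J(f)=J(g)$ and that equality holds. Then $J(h_\lambda)\le J(f)$, while $h_\lambda\ge(1-\lambda)h_f+\lambda h_g$. So equality holds in \eqref{PL}, and $h_\lambda=(1-\lambda)h_f+\lambda h_g$. The first fact gives $h_g=h_f+\langle x,\cdot\rangle$ for some $x$. The second gives $h_f=h_g$ near $o$, by the strict convexity of $t^p$. Hence $x=o$.
\end{proof}

For $p\ge p_n$, take $a=p/n$ and $g=\chi_{B_R}$ in \eqref{minkp}, and let $R\to\infty$. This yields the $L_p$ isoperimetric inequality
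$$\int_{\R^n}|y|^ph_f^{1-p}\,d\mu_f+\int_{\sphere}\bar h_f^{1-p}\,d\nu_f\ge n\,\omega_n^{p/n}J(f)^{1-p/n},\qquad f\in\A_0,$$
with equality for characteristic functions of centered balls.

\section{The full $L_p$ Minkowski problem for log-concave functions}\label{sec-Mink}

Theorem \ref{thm-var} identifies the {\em $L_p$ surface area measures} of $f\in\A_0$ as $h_f^{1-p}\mu_f$ and $\bar h_f^{1-p}\nu_f$. The first is the measure introduced in \cite{FXY}. An atom of $\mu_f$ at $o$ does not contribute to $\delta J_p$, so the origin is removed. As for convex bodies \cite{HLYZ05}, we put the weight on the side of the data, which allows $h_f$ to vanish.

\begin{problem}[The full $L_p$ Minkowski problem]\label{prob}
Given Borel measures $\mu$ on $\R^n\setminus\{o\}$ and $\nu$ on $\sphere$, find $f\in\A_0$ and $\tau>0$ such that
\begin{equation}\label{eq}
\mu_f=\tau h_f^{p-1}\mu\quad\text{on }\R^n\setminus\{o\},\qquad\nu_f=\tau\bar h_f^{p-1}\nu\quad\text{on }\sphere .
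\end{equation}
\end{problem}

We call $(\mu,\nu)$ {\em non-degenerate} if $\mu+\nu$ is not concentrated on any half-space $\{y:\langle y,u\rangle\le0\}$ with $u\in\sphere$.

\begin{theorem}\label{thm-Mink}
Let $p>1$, and assume that $\int|y|^pd\mu+\nu(\sphere)<\infty$. Problem \ref{prob} has a solution if and only if $(\mu,\nu)$ is non-degenerate. In that case the following hold.

\noindent i) For every $\Lambda>0$ there is exactly one solution $(f,\tau)$ with $J(f)=\Lambda\tau$. Two solutions with the same total mass coincide.

\noindent ii) If $p>n$, there is exactly one solution $f$ for every $\tau>0$.

\noindent iii) If $p>n+1$, every solution has $h_f>0$ on $\R^n\setminus\{o\}$. Its $L_p$ surface area measures are therefore exactly $\tau\mu$ and $\tau\nu$.
\end{theorem}

In the next three lemmas, $(\mu,\nu)$ is non-degenerate and satisfies the moment condition. For $h\in\HH$ put
$$\|h\|^p=\int h^p\,d\mu+\int\bar h^p\,d\nu .$$

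\begin{lemma}\label{lem-comp}
There is a constant $C$ with $J(h)\le C(1+\|h\|)^n$ for all $h\in\HH$. If $(h_j)\subset\HH$ and $\sup_j\|h_j\|<\infty$, then along a subsequence there is $h\in\HH$ with
$$\|h\|\le\liminf\|h_j\|,\qquad J(h)\ge\limsup J(h_j).$$
\end{lemma}

\begin{proof}
By non-degeneracy and the compactness of $\sphere$, there is $\delta>0$ such that $(\mu+\nu)(\{y:\langle y,u\rangle>\delta\})>\delta$ for all $u\in\sphere$. Let $\varphi=h^*$. If $\varphi(x)<\infty$, then $h\ge\langle x,\cdot\rangle-\varphi(x)$ and $\bar h\ge\langle x,\cdot\rangle$. Hence $\|h\|^p\ge\delta(\delta|x|-\varphi(x))_+^p$, and so
\begin{equation}\label{coercive}
\varphi(x)\ge\big(\delta|x|-\delta^{-1/p}\|h\|\big)_+ .
\end{equation}
This gives the first claim.

A subsequence of $\varphi_j=h_j^*$ epi-converges \cite[Theorem 7.6]{RW}. The limit $\varphi$ is lower semi-continuous and convex, with $\varphi\ge0=\varphi(o)$. Put $h=\varphi^*\in\HH$. Since $\varphi\le\liminf\varphi_j$, Fatou's lemma and \eqref{coercive} give $J(h)\ge\limsup J(h_j)$.

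Each $x$ is a limit of points $x_j$ with $\varphi_j(x_j)\to\varphi(x)$, so $\liminf h_j\ge h$. Since $\bar h_j(u)\ge h_j(Ru)/R$ for all $R>0$, we also have $\liminf\bar h_j\ge\bar h$. Fatou's lemma completes the proof.
\end{proof}

\begin{lemma}\label{lem-EL}
Let $\Lambda>0$, and suppose that $h$ maximizes $\Lambda\log J(h)-\frac1p\|h\|^p$ among $h\in\HH$ with $\|h\|<\infty$. Then $f=e^{-h^*}\in\A_0$ solves \eqref{eq} with $\tau=J(f)/\Lambda$.
\end{lemma}

\begin{proof}
Comparison with $|y|$ shows that $J(h)>0$, and $J(h)<\infty$ by Lemma \ref{lem-comp}.

{\em Step 1: a candidate for $\m_f$.} The function $(h-t)_+$ lies in $\HH$. It has the same $\bar h$ as $h$, and $J((h-t)_+)\ge e^{-t}J(h)$. Maximality gives
$$\frac1p\int\big(h^p-(h-t)_+^p\big)\,d\mu\le\Lambda t .$$
Letting $t\downarrow0$, we get $\tau\int h^{p-1}d\mu\le J(f)$. So there is $c\ge0$ for which
$$\m'=(\mu',\nu')=\big(\tau h^{p-1}\mu+c\,\delta_o,\ \tau\bar h^{p-1}\nu\big)$$
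satisfies $\mu'(\R^n)=J(f)$. By H\"older's inequality, $\nu'$ is finite and $\mu'$ has a finite first moment. Also $\langle\m',h\rangle=\tau\|h\|^p<\infty$.

{\em Step 2: an inequality.} We claim that
\begin{equation}\label{sub}
J(f)\log\frac{J(g)}{J(f)}\le\langle\m',h_g-h\rangle\qquad\text{for all }g\in\LC .
\end{equation}
Replacing $g$ by $g\chi_{B_R}$ and letting $R\to\infty$, we may assume that $g$ has compact support. Multiplying $g$ by a constant changes both sides by the same amount, so we may also assume that $\max g=1$. Then $h_g(o)=0$ and $|h_g(y)|\le C|y|$.

For $0<t<1$, the function $k_t=((1-t)h+th_g)_+$ lies in $\HH$. By \eqref{PL},
$$\log J(k_t)\ge(1-t)\log J(f)+t\log J(g).$$
Maximality therefore gives $\Lambda t\log(J(g)/J(f))\le\frac1p(\|k_t\|^p-\|h\|^p)$. Divide by $t$ and let $t\downarrow0$. Since $p>1$, dominated convergence applies with the majorants $(h+C|y|)^p$ and $(\bar h+C)^p$. The right side tends to $\tau^{-1}\langle\m',h_g-h\rangle$, which proves \eqref{sub}.

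{\em Step 3: identification.} Taking $h_g=h+\langle x,\cdot\rangle$ in \eqref{sub}, for all $x$, gives $\int y\,d\mu'+\int u\,d\nu'=o$. A hyperplane supporting both $\mu'$ and $\nu'$ must then be of the form $u^\perp$. If it existed, $h_g=h+R|\langle u,\cdot\rangle|$ would make the right side of \eqref{sub} zero, while $J(g)\to\infty$ as $R\to\infty$. So there is no such hyperplane.

Theorem \ref{FR} now gives $g\in\LC$ with $\m_g=\m'$, and $J(g)=\mu'(\R^n)=J(f)$. By \eqref{sub}, $\langle\m_g,h-h_g\rangle\le0$. This is the equality case of Lemma \ref{mink1}, so $f$ is a translate of $g$. Hence $\m_f=\m'$.
\end{proof}

\begin{lemma}\label{lem-uniq}
Let $(f_0,\tau_0)$ and $(f_1,\tau_1)$ solve \eqref{eq}, and put $J_i=J(f_i)$ and $a=(p-1)/n$ or $a=a(n,p)$. If $J_0=J_1$, the two solutions coincide. If $J_0<J_1$, then $\tau_1J_1^{a-1}\le\tau_0J_0^{a-1}$.
\end{lemma}

\begin{proof}
Let $N_i=\|h_{f_i}\|^p$. By \eqref{eq}, $\mu_{f_i}$ gives no mass to $\{h_{f_i}=0\}\setminus\{o\}$, and $\nu_{f_i}$ gives no mass to $\{\bar h_{f_i}=0\}$. Theorem \ref{thm-var} therefore yields
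\begin{equation}\label{pair}
\delta J_p(f_i,g)\le\frac{\tau_i}p\|h_g\|^p\quad(g\in\A_0),\qquad\delta J_p(f_i,f_i)=\frac{\tau_i}pN_i<\infty .
\end{equation}
Applying \eqref{minkp} in both directions gives
$$\tau_1J_1^{a-1}(N_1-N_0)\le\frac pa\big(J_1^a-J_0^a\big)\le\tau_0J_0^{a-1}(N_1-N_0).$$
If $J_0<J_1$, then $N_1>N_0$ and the claim follows. If $J_0=J_1$, then $N_0=N_1$ and equality holds in \eqref{minkp}. So $f_0=f_1$. Then $\tau_0=\tau_1$, because by Theorem \ref{FR} the left sides of \eqref{eq} cannot both vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Mink}]
Suppose that a solution exists and that $\mu+\nu$ is concentrated on $\{\langle y,u\rangle\le0\}$. Then so is $\mu_f+\nu_f$. Being centered, this measure is supported on $u^\perp$, contrary to Theorem \ref{FR}. From now on let $(\mu,\nu)$ be non-degenerate.

i) By Lemma \ref{lem-comp}, $\Lambda\log J(h)-\frac1p\|h\|^p$ tends to $-\infty$ as $\|h\|\to\infty$, and it attains its maximum on $\HH$. Lemma \ref{lem-EL} gives a solution with $J(f)=\Lambda\tau$. By Lemma \ref{lem-uniq}, solutions of equal mass coincide. The same lemma shows that $J^a/\Lambda=\tau J^{a-1}$ is non-increasing in the mass $J$. So $\Lambda$ is strictly increasing in $J$, and it determines the solution.

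ii) Fix $\tau>0$. Since $p>n$, Lemma \ref{lem-comp} shows that $\tau^{-1}J(h)-\frac1p\|h\|^p$ attains its maximum at some $h\in\HH$. Testing with $\varepsilon|y|$ for small $\varepsilon$ shows that the maximum is positive, so $J(h)>0$. Put $\Lambda=J(h)/\tau$. For $k\in\HH$ with $\|k\|<\infty$,
$$\Lambda\log\frac{J(k)}{J(h)}\le\frac{J(k)-J(h)}\tau\le\frac{\|k\|^p-\|h\|^p}p .$$
So Lemma \ref{lem-EL} gives a solution with the prescribed $\tau$. By Theorem \ref{thm-BM}, $a(n,p)=p/n>1$. Lemma \ref{lem-uniq} then shows that $\tau$ is strictly decreasing in the mass, which proves uniqueness.

iii) Suppose that $h_f(y_0)=0$ for some $y_0\ne o$. Then $f(x)\le e^{-\langle x,y_0\rangle}$. With $\varepsilon=t^{1/p}$ we have $f\oplus_pt\cdot_p\chi_{B_1}\ge\max\{f,\chi_{B_\varepsilon}\}$. So for small $t$,
$$J(f\oplus_pt\cdot_p\chi_{B_1})-J(f)\ge\int_{B_\varepsilon}\big(1-e^{-\langle x,y_0\rangle}\big)_+dx\ge c\,t^{(n+1)/p}$$
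with $c>0$. As $p>n+1$, this gives $\delta J_p(f,\chi_{B_1})=\infty$, contrary to \eqref{pair}. Finally, $\bar h_f\ge h_f>0$ on $\sphere$.
\end{proof}

The range $p>n$ in part ii) cannot be enlarged.

\begin{proposition}
Let $1<p\le n$, let $\nu=0$, and let $\mu$ be $\mathcal H^{n-1}$ restricted to the unit sphere. There is $\tau_*>0$ such that \eqref{eq} has no solution for $\tau<\tau_*$. If $p<n$, it has exactly two solutions for every $\tau>\tau_*$.
\end{proposition}

\begin{proof}
For $r>0$ let $f_r(x)=e^{-(|x|-r)_+}$, and put $P(r)=\int_0^\infty(r+t)^{n-1}e^{-t}dt$. Then $h_{f_r}(y)=r|y|$ on $B_1$, $\nu_{f_r}=0$, and $\mu_{f_r}=P(r)\mu$ away from $o$. So $f_r$ solves \eqref{eq} with $\tau(r)=P(r)r^{1-p}$. The ratio
$$\frac{J(f_r)}{\tau(r)}=\omega_nr^{p-1}\Big(n+\frac{r^n}{P(r)}\Big)$$
takes every value in $(0,\infty)$. By Theorem \ref{thm-Mink} i), there are no other solutions.

The polynomial $P$ has degree $n-1$ and positive coefficients. Hence $\tau_*=\inf\tau(r)>0$ for $1<p\le n$. If $p<n$, then $\tau(r)$ is strictly convex in $\log r$ and tends to $\infty$ at both ends.
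\end{proof}

\end{document}
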